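# A short proof of the Loeper–Trudinger convexity theorem for $C^2$ costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loeper and Trudinger proved that, for a cost that is only $C^2$, a weak form of the Ma–Trudinger–Wang condition has three consequences: sections are $c$-convex, contact sets are connected, and locally $c$-convex functions are globally $c$-convex. We give a short, self-contained proof. Its main step is the second derivative test at a maximum point of one explicit function.

## 1. The theorem

Let $\Omega,\Omega^*\subset\mathbb R^n$ be domains and let $c\in C^2(\Omega\times\Omega^*)$. To avoid minus signs we write $b=-c$. Subscripts $x,y$ denote derivatives. We assume:

- **(A1)** The maps $b_x(x,\cdot)$ and $b_y(\cdot,y)$ are injective for all $x\in\Omega$, $y\in\Omega^*$.
- **(A2)** The matrix $b_{xy}$ is invertible everywhere.
- **(C)** The domains are $c$-convex with respect to each other: all the sets $b_x(x,\Omega^*)$ and $b_y(\Omega,y)$ are convex.

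Thus $b_x(x,\cdot)$ and $b_y(\cdot,y)$ are $C^1$ diffeomorphisms onto open convex sets. The *$c$-segment from $x_0$ to $x_1$ with respect to $y$* is the $C^1$ curve $(x_t)_{0\le t\le1}$ defined by
$$b_y(x_t,y)=(1-t)\,b_y(x_0,y)+t\,b_y(x_1,y).$$
A subset of $\Omega$ is *$c$-convex with respect to $y$* if it contains this segment whenever it contains $x_0$ and $x_1$. Segments and $c$-convex sets in $\Omega^*$ with respect to $x$ are defined in the same way, using $b_x(x,\cdot)$.

The last hypothesis is the weak MTW condition of [LT1].

- **(A3v)** For every $x_0\in\Omega$, every $c$-segment $(y_\theta)$ with respect to $x_0$, and every $\theta\in(0,1)$,
$$b(x,y_\theta)-b(x_0,y_\theta)\le\max_{i=0,1}\{b(x,y_i)-b(x_0,y_i)\}+o(|x-x_0|^2)\qquad\text{as }x\to x_0 .$$

No uniformity of the error term is assumed.

Let $\phi:\Omega\to\mathbb R$. We call $y\in\Omega^*$ a *$c$-support* of $\phi$ at $x_0$ if $x_0$ minimizes $\phi-b(\cdot,y)$ over $\Omega$. We call it a *local $c$-support* if $x_0$ is a local minimizer. The function $\phi$ is *$c$-convex* if it has a $c$-support at every point. As in [LT2, §3], it is *locally $c$-convex* if it is continuous and has a local $c$-support at every point. The role of continuity is discussed at the end of Section 4.

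The $c$-transform of $\phi$ is $\phi^c(y)=\sup_{x\in\Omega}\{b(x,y)-\phi(x)\}$. For $c$-convex $\phi$ the contact sets are
$$G_\phi(y)=\{x:\phi(x)+\phi^c(y)=b(x,y)\},\qquad G_{\phi^c}(x)=\{y:\phi(x)+\phi^c(y)=b(x,y)\}.$$

We keep the numbering of [LT1, Theorem 1.2], where (i) is the hypothesis (A3v).

**Theorem** (Loeper–Trudinger). *Let $c\in C^2(\Omega\times\Omega^*)$ satisfy (A1), (A2), (C) and (A3v). Then:*

*(ii) For all $y_0,y_1\in\Omega^*$ and $\sigma\in\mathbb R$, the set $\{x\in\Omega: c(x,y_0)-c(x,y_1)\le\sigma\}$ is $c$-convex with respect to $y_0$.*

*(iii) For every $c$-convex $\phi$ and all $x\in\Omega$, $y\in\Omega^*$, the sets $G_\phi(y)$ and $G_{\phi^c}(x)$ are $c$-convex with respect to $y$ and $x$ respectively. In particular they are connected.*

*(iv) Every locally $c$-convex function on $\Omega$ is $c$-convex. Indeed, each of its local $c$-supports is a $c$-support.*

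## 2. Previous proofs and what is new

The MTW condition was introduced in [MTW], and its degenerate form A3w in [TW1]. Loeper [L] discovered its geometric meaning. For $C^4$ costs, the convexity theory is due to Loeper [L], Trudinger and Wang [TW2], and Kim and McCann [KM]. The argument of [KM] is short, but it differentiates twice along $c$-segments and uses fourth derivatives of $c$. For a $C^2$ cost, $c$-segments are a priori only $C^1$.

I know of two proofs for $C^2$ costs, both by Loeper and Trudinger.

- The original proof [LT1] compares second fundamental forms of level sets and shows that their limits, the $c$-hyperplanes, are $C^{1,1}$. An almost-everywhere argument then gives local convexity of sections. Global convexity needs a further argument, in which components of a section grow until they touch. That argument is repeated for (iv) and combined with a result from [L].
- The later proof [LT2], which also covers generating functions, is the simpler of the two. It replaces the measure theory by a second-order comparison that is uniform over a family of level sets written as graphs. It keeps the second fundamental forms, the limit to $c$-hyperplanes, and the passage from local to global convexity by touching components.

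Other work on $C^2$ costs starts from the conclusion. Rankin's characterization of A3w [R] quotes (ii), and Jeong [J1, J2] studies conditions equivalent to the inequality in (A3v) without its error term.

**What is new here is the proof**, specifically the proof of Proposition 2. A $c$-segment with respect to $y_0$ is cut out by functions $v\cdot b_y(\cdot,y_0)$, which are only $C^1$. We use their difference quotients in $y$ as one-sided penalties. These quotients are $C^2$, and (A3v) applies to them because they are built from values of the cost itself. One application of the second derivative test then gives the global statement directly. There are no curvature estimates, no measure theory, and no separate local convexity or connectedness step. We use only calculus and the finite Jensen inequality.

Lemma 1 and Corollaries 3 and 4 are known statements, credited below and proved in full. Penalization and uniform approximation of test functions are standard devices from the theory of viscosity solutions [CIL]. See [BGJ] for second-order tests of ordinary quasiconvexity in that spirit. No result from any of the references is used in the proofs.

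## 3. The maximum principle

We first record what (A3v) says about second derivatives. This is the form of A3w used in [LT1, LT2].

**Lemma 1.** *Fix $x_0\in\Omega$ and $\xi\in\mathbb R^n$. Let $Y$ be the inverse of $b_x(x_0,\cdot)$, and put*
$$A(p)=b_{xx}(x_0,Y(p))\,\xi\cdot\xi .$$
*Then $A$ is convex on every line segment in $b_x(x_0,\Omega^*)$ that is orthogonal to $\xi$.*

*Proof.* Let $p_\theta=(1-\theta)p_0+\theta p_1$ be such a segment, with $p_0\neq p_1$. Choose $a\in\mathbb R^n$ so that $A(p_0)+p_0\cdot a=A(p_1)+p_1\cdot a$, and call this common value $\alpha$. For $x=x_0+t\xi+\frac12t^2a$, Taylor's formula gives
$$b(x,Y(p_\theta))-b(x_0,Y(p_\theta))=t\,p_\theta\cdot\xi+\tfrac12t^2\big(A(p_\theta)+p_\theta\cdot a\big)+o(t^2).$$
The term $t\,p_\theta\cdot\xi$ does not depend on $\theta$. Hence (A3v) yields
$$A(p_\theta)+p_\theta\cdot a\le\alpha=(1-\theta)A(p_0)+\theta A(p_1)+p_\theta\cdot a.\qquad\square$$

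**Proposition 2.** *Let $y_0,y_1\in\Omega^*$, let $(x_t)$ be a $c$-segment with respect to $y_0$, and put*
$$h(t)=b(x_t,y_1)-b(x_t,y_0).\tag{1}$$
*Then $h(t)\le\max\{h(0),h(1)\}$ for all $t\in[0,1]$.*

*Proof.* Replace $b$ by $b(x,y)-b(x,y_0)-b(x_0,y)+b(x_0,y_0)$. This preserves the hypotheses and all $c$-segments, and changes $h$ by a constant. So we may assume that $b(\cdot,y_0)\equiv0$ and $b(x_0,\cdot)\equiv0$. With $q=b_y(\cdot,y_0)$ and $e=q(x_1)$, we then have $q(x_t)=te$.

Suppose that for some $\tau\in(0,1)$
$$m:=b(x_\tau,y_1)>\max\{b(x_0,y_1),\,b(x_1,y_1)\}.$$
In particular $e\ne0$.

*Step 1: penalize.* Choose vectors $v_1,\dots,v_n$ that span $e^\perp$ and have sum zero, for instance a basis of $e^\perp$ together with minus its sum. Put $\ell_i=v_i\cdot q$. Since $\sum_i\ell_i=0$, the numbers $\ell_i(x)$ are all nonpositive exactly when they all vanish, that is, when $q(x)\in\mathbb Re$.

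Fix $r>0$ so small that the cylinder $\{te+w: 0\le t\le1,\ w\perp e,\ |w|\le r\}$ lies in $q(\Omega)$ and $\overline B_r(y_1)\subset\Omega^*$. Let $D$ be the preimage of this cylinder under $q$, and let $N=D\times\overline B_r(y_1)$. Write $s_+=\max\{s,0\}$. On the compact set $N$, the penalty
$$P(x,y)=|y-y_1|^2+\sum_i\big(\ell_i(x)\big)_+^3$$
vanishes exactly at the points $(x_t,y_1)$. Only those with $t=0,1$ lie on $\partial N$, and there $b<m$. Hence $P>0$ on the compact set $\partial N\cap\{b\ge m\}$. We can therefore fix $K>0$ so large that
$$\max_{\partial N}\,(b-KP)<m=(b-KP)(x_\tau,y_1).\tag{2}$$

*Step 2: replace derivatives by difference quotients.* For small $\varepsilon>0$ let $z_i=y_0-\varepsilon v_i\in\Omega^*$. Since $b(\cdot,y_0)\equiv0$, the functions $-b(\cdot,z_i)/\varepsilon$ converge to $\ell_i$ uniformly on $D$ as $\varepsilon\to0$. Let $\delta_\varepsilon$ be the largest of the $n$ uniform errors, and put
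$$g_i=-\frac{b(\cdot,z_i)}{\varepsilon}-\delta_\varepsilon .$$
Then $g_i\in C^2(\Omega)$, and $\ell_i-2\delta_\varepsilon\le g_i\le\ell_i$ on $D$. The function
$$\Psi(x,y)=b(x,y)-K|y-y_1|^2-K\sum_i\big(g_i(x)\big)_+^3$$
is $C^2$, and it tends to $b-KP$ uniformly on $N$ as $\varepsilon\to0$. By (2), we can fix $\varepsilon$ so that $\Psi$ attains its maximum over $N$ at an interior point $(\bar x,\bar y)$.

*Step 3: the second derivative test.* Put
$$p=b_x(\bar x,\bar y),\qquad p_i=b_x(\bar x,z_i)=-\varepsilon\,\nabla g_i(\bar x),\qquad I=\{i: g_i(\bar x)>0\}.$$
Since $\sum_i g_i(\bar x)\le\sum_i\ell_i(\bar x)=0$, the set $I$ has at most $n-1$ elements. So there is a vector $\xi\neq0$ orthogonal to $p_i$ for every $i\in I$.

The condition $\Psi_x(\bar x,\bar y)=0$ reads
$$p+\sum_{i\in I}\lambda_ip_i=0,\qquad\text{where }\lambda_i=\frac{3K\,g_i(\bar x)^2}{\varepsilon}>0.\tag{3}$$
Thus $p$ is also orthogonal to $\xi$.

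Let $A$ be the function of Lemma 1 for the point $\bar x$ and the vector $\xi$. It is convex on the convex set $b_x(\bar x,\Omega^*)\cap\xi^\perp$. Also $Y(0)=y_0$ and $A(0)=0$, because $b(\cdot,y_0)\equiv0$.

Now differentiate $\Psi$ twice in the direction $(\xi,0)$. The terms $6K(g_i)_+(\nabla g_i\cdot\xi)^2$ vanish at $\bar x$, by the choice of $\xi$. Jensen's inequality and (3) therefore give
$$\Psi_{xx}(\bar x,\bar y)\,\xi\cdot\xi=A(p)+\sum_{i\in I}\lambda_iA(p_i)\ \ge\ \Big(1+\sum_{i\in I}\lambda_i\Big)A(0)=0 .$$
The full Hessian $D^2\Psi(\bar x,\bar y)$ is negative semidefinite, so this forces $(\xi,0)$ to lie in its kernel. In particular
$$0=\Psi_{yx}(\bar x,\bar y)\,\xi=b_{yx}(\bar x,\bar y)\,\xi ,$$
which contradicts (A2). $\square$

## 4. Proof of the theorem

**Proof of (ii).** The set in question is $\{x: b(x,y_1)-b(x,y_0)\le\sigma\}$. It is $c$-convex with respect to $y_0$ by Proposition 2. $\square$

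For (iii) and (iv) we use a first-order form of Proposition 2. This form, and its derivation from (ii), appear in Rankin [R].

**Corollary 3.** *Let $h$ be as in (1). If $0\le s<t\le1$ and $h'(s)\ge0$, then $h(t)\ge h(s)$.*

*Proof.* A sub-arc of a $c$-segment is a $c$-segment, so we may take $s=0$ and $t=1$. We may also assume $x_0\ne x_1$, so that the initial velocity $\dot x_0$ is nonzero. Note that
$$h'(0)=\big(b_x(x_0,y_1)-b_x(x_0,y_0)\big)\cdot\dot x_0 .$$
If $h'(0)>0$, then $h$ exceeds $h(0)$ somewhere, and Proposition 2 gives $h(1)>h(0)$. If $h'(0)=0$, move $y_1$ so that $b_x(x_0,y_1)$ changes by $\eta\dot x_0$, with $\eta>0$ small. This leaves the segment unchanged and makes $h'(0)$ positive. Now let $\eta\to0$. $\square$

The dual of Proposition 2 is Loeper's maximum principle [L], that is, (A3v) without the error term.

**Corollary 4.** *If $(y_\theta)$ is a $c$-segment with respect to $x_0$, then for all $x_1\in\Omega$ and $\theta\in[0,1]$,*
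$$b(x_1,y_\theta)-b(x_0,y_\theta)\le\max_{i=0,1}\{b(x_1,y_i)-b(x_0,y_i)\}.$$

*Proof.* Join $x_0$ to $x_1$ by the $c$-segment $(x_t)$ with respect to $y_\theta$. Since $b_x(x_0,y_\theta)$ is a convex combination of $b_x(x_0,y_0)$ and $b_x(x_0,y_1)$, there is $i\in\{0,1\}$ with
$$\big(b_x(x_0,y_i)-b_x(x_0,y_\theta)\big)\cdot\dot x_0\ge0 .$$
Corollary 3, with $(y_\theta,y_i)$ in place of $(y_0,y_1)$, gives
$$b(x_1,y_i)-b(x_1,y_\theta)\ge b(x_0,y_i)-b(x_0,y_\theta).\qquad\square$$

**Proof of (iii).** We always have $\phi(x)+\phi^c(y)\ge b(x,y)$, with equality when $y$ is a $c$-support at $x$. Hence $\phi(x)=\sup_y\{b(x,y)-\phi^c(y)\}$, and the contact sets are described by the inequality $\phi(x)+\phi^c(y)\le b(x,y)$.

If $\phi^c(y_0)=+\infty$, then $G_\phi(y_0)$ is empty. Otherwise
$$G_\phi(y_0)=\bigcap_{y\in\Omega^*}\big\{x: b(x,y)-b(x,y_0)\le\phi^c(y)-\phi^c(y_0)\big\},$$
which is $c$-convex with respect to $y_0$ by (ii). Likewise
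$$G_{\phi^c}(x_0)=\bigcap_{x\in\Omega}\big\{y: b(x,y)-b(x_0,y)\le\phi(x)-\phi(x_0)\big\}$$
is $c$-convex with respect to $x_0$ by Corollary 4. Any two points of a $c$-convex set are joined by a curve in the set, so both sets are connected. $\square$

**Proof of (iv).** Let $y_0$ be a local $c$-support of $\phi$ at $x_0$, and let $x_1\in\Omega$. Join $x_0$ to $x_1$ by the $c$-segment $(x_t)$ with respect to $y_0$, and put
$$u(t)=\phi(x_t)-b(x_t,y_0).$$
We must show that $u(1)\ge u(0)$. Let $s$ be the last point of $[0,1]$ at which $u$ attains its maximum. It suffices to show that $s=1$.

Suppose $s<1$. Let $y_1$ be a local $c$-support at $x_s$, choosing $y_1=y_0$ if $s=0$, and define $h$ by (1). For $t\in[0,1]$ near $s$,
$$h(t)-h(s)\le u(t)-u(s)\le0.\tag{4}$$
If $s>0$, then $h$ has an interior local maximum at $s$. If $s=0$, then $h\equiv0$. In both cases $h'(s)=0$, so Corollary 3 gives $h(t)\ge h(s)$ for $t>s$. By (4), $u(t)=u(s)$ for $t$ slightly larger than $s$. This contradicts the choice of $s$. $\square$

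This completes the proof of the theorem.

**Remark on the definition in (iv).** Continuity of $\phi$ is explicit in [LT2] and implicit in [LT1]. It cannot simply be omitted. For $b(x,y)=xy$ on $\mathbb R\times\mathbb R$, the indicator function of $(0,\infty)$ has the local support $y=0$ at every point, but it is not convex.

One may instead define local $c$-convexity by asking that every point have an open neighbourhood on which $\phi$ is $c$-convex, with no continuity assumption. Our proof covers this definition too, since continuity was used only to find a last maximum point of $u$. Under this definition, $[0,1]$ splits into finitely many closed intervals, on each of which $u$ is a supremum of functions of the form $h+\text{const}$. By Proposition 2, $u$ attains its maximum at an endpoint of one of these intervals.

Let $s$ be the supremum of the maximum points, and let $V$ be an open neighbourhood of $x_s$ on which $\phi$ is $c$-convex. If $s$ were not a maximum point, there would be a maximum point $s'\in(0,s)$ with $x_{s'}\in V$. Take a support $y_1$ at $x_{s'}$ that is valid on $V$. Then $h'(s')=0$ as above, and Corollary 3 gives $u(s)-u(s')\ge h(s)-h(s')\ge0$, a contradiction.
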